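\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\cz}{{\mathbb C}}
\newcommand{\nz}{{\mathbb N}}
\newcommand{\rz}{{\mathbb R}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\bz}{{\mathbb B}}
\newcommand{\nn}{{\mathbf n}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{note}{Note}

\title[Scattering poles by rotation of contours]{Scattering poles for two
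strictly convex analytic obstacles by rotation of contours.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Iantchenko obtained complete asymptotic expansions for the scattering poles of
two strictly convex analytic obstacles in every logarithmic neighborhood of the
real axis. He assumed a non-resonance condition and a Diophantine condition on
the Poincar\'e map. We give a short proof, which does not need the Diophantine
condition. The quantized billiard operator is treated as an integral operator
on the boundary, and its contours of integration are rotated in small steps
until the kernel becomes a perturbed Mehler kernel. One energy estimate, outside
a single obstacle, controls the diffracted waves. No microlocal analysis is used.
\end{abstract}
\maketitle

\section{Known results on the poles for two convex obstacles.}

\subsection{Introduction}
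Let $n\ge1$ and let $\Omega_1,\Omega_2\subset\rz^{n+1}$ be disjoint compact
convex bodies with smooth boundaries $Y_1,Y_2$. We take them strictly convex in
the sense usual in scattering theory: all principal curvatures are positive. The
resolvent $(-\Delta-\lambda^2)^{-1}$ of the Dirichlet Laplacian outside
$\Omega_1\cup\Omega_2$ is holomorphic for $\Im\lambda<0$. As an operator
$L^2_{\rm comp}\to L^2_{\rm loc}$ it continues meromorphically across the
positive half-axis. The poles of the continuation are the \emph{resonances}, or
scattering poles, and the multiplicity of a pole is the rank of the residue. With
this sign convention, taken from \cite{Ia}, they lie in the upper half-plane.

Let $d$ be the distance between the obstacles, attained at $o_1\in Y_1$ and
$o_2\in Y_2$. The segment $[o_1,o_2]$ is the only trapped ray. It gives a
hyperbolic fixed point of the billiard map $\kappa$, which follows a ray from
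$Y_1$ to $Y_2$ and back. We denote the eigenvalues of $D\kappa$ at this point by
$e^{\pm\mu_j}$, where $0<\mu_1\le\dots\le\mu_n$, and we write
$\mu\cdot(\alpha+\frac12)=\sum_j\mu_j(\alpha_j+\frac12)$.

\subsection{Results of Ikawa, G\'erard and Iantchenko}
Bardos, Guillot and Ralston \cite{BGR} introduced the pseudo-poles
\[
\frac{\pi k}{d}+\frac{i}{2d}\,\mu\cdot\Big(\alpha+\frac12\Big),\qquad
k\in\zz,\quad\alpha\in\nz^n=\{0,1,\dots\}^n .
\]
Ikawa \cite{Ik} found true poles near the row $\alpha=0$. G\'erard \cite{Ge}
described all poles in a strip $\Im\lambda\le C$. He used the operator
\begin{equation}\label{M}
M(\lambda)=H_2(\lambda)H_1(\lambda),
\end{equation}
where $H_j$ solves the outgoing Dirichlet problem outside $\Omega_j$ alone and
restricts the solution to the other boundary.

For analytic boundaries, Iantchenko \cite{Ia} passed from strips to the domains
\[
\Lambda_{A,B}=\{\lambda;\ \Im\lambda<A\ln\Re\lambda,\ \Re\lambda>B\}.
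\]
He assumed the non-resonance condition
\begin{equation}\label{nonres}
\mu\cdot\beta\ne0\quad\text{for all }\beta\in\zz^n\setminus\{0\},
\end{equation}
together with a Diophantine lower bound for $|\mu\cdot\beta|$. His proof uses
Lebeau's theorem on the propagation of Gevrey singularities \cite{Le}, an escape
function with several scales, FBI and Bargmann transforms with deformed weights,
the normal form for Fourier integral operators of \cite{IS}, and three Grushin
problems. We know of no other proof.

\section{The main result.}

\begin{theorem}\label{main}
Let $Y_1,Y_2$ be real analytic and assume \eqref{nonres}. There are polynomials
$a_j(\alpha)$ of degree $\le j$, $j\ge1$, with
$a_1=\frac{i}{2d}\mu\cdot(\alpha+\frac12)$, which have the following property.
For an integer $N\ge1$ put
\[
\lambda^N_{\alpha,k}=k\Big(\frac\pi d+\frac{a_1(\alpha)}{k}+\dots+
\frac{a_{N+1}(\alpha)}{k^{N+1}}\Big),\qquad k\ge1,\quad|\alpha|\le\sqrt k .
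\]
For every $A>0$ there are $B>0$, a set $\Lambda$ with
\[
\Lambda_{A,B}\subset\Lambda\subset
\{\lambda;\ \dist(\lambda,\Lambda_{A,B})\le|\lambda|^{-N}\},
\]
and a bijection $b_N$ from the points $\lambda^N_{\alpha,k}\in\Lambda$ onto the
resonances in $\Lambda$, both counted with multiplicity, such that
\[
b_N(\lambda)-\lambda=\cO(|\lambda|^{-N}).
\]
For almost every $A$ one can take $\Lambda=\Lambda_{A,B}$.
\end{theorem}

\begin{note}
This is Theorem 2 of \cite{Ia}, with $r(N)=N$ and without the Diophantine
condition. We have made two conventions explicit. First, $\alpha$ must be small
compared with $k$; in \cite{Ia} the expansions are formed for
$|\alpha|=\cO(\ln k)$. Second, \cite{Ia} writes $\Lambda_{A,B}$ in place of
$\Lambda$. An approximation with error $\cO(|\lambda|^{-N})$ cannot decide on
which side of the edge $\Im\lambda=A\ln\Re\lambda$ a pole lies, if the pole is
closer to the edge than the error. The argument of \cite{Ia} counts poles inside
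small loops, and so gives the bijection in the sense stated here.
\end{note}

The idea of the proof is the following. The kernel of $H_j$ is
$e^{-i\lambda|p-q|}$ times an amplitude. Near $(o_1,o_2)$ the length $|p-q|$ is
$d$ plus a positive definite quadratic form, up to cubic terms. If the
coordinates on the boundaries are multiplied by $e^{-i\pi/4}$, the kernel
therefore becomes a Gaussian, and $M$ becomes a small perturbation of a multiple
of a self-adjoint operator with explicit spectrum. This rotation cannot be done
at once, because we control the true amplitude only within distance about
$|\lambda|^{-2/3}$ of the real domain. So we first rotate by the angle
$|\lambda|^{-3/4}$. That is enough to localize the kernel near $(o_1,o_2)$, where
it can be replaced by a WKB sum. We then multiply the angle by a fixed factor,
on the two obstacles in turn. After $\cO(\ln|\lambda|)$ steps it reaches $\pi/4$.
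The resolvent bounds lose a factor $e^{C\ln^2|\lambda|}$ on the way, and the
errors are far smaller than its inverse.

Most of the ingredients are known. The reduction to $M$ is G\'erard's; see also
\cite[Section 6]{NSZ}. Lemma \ref{airy} is a crude form of the Airy bound of
Harg\'e--Lebeau \cite{HL} and Sj\"ostrand--Zworski \cite{SZ95}, for the scaling
up to the boundary introduced in \cite{SZ93}. We combine it with exponential
weights, in the manner of \cite{CT}, to replace Lebeau's theorem. Boundary
integrals with the length as phase are the basis of the Balian--Bloch method,
applied to two obstacles by Zelditch \cite{Ze}. The rotation by $\pi/4$ is
carried out in phase space in \cite{KK} and \cite{Ia}. The rotated operator is
of Kac type, see \cite{HR}. Its formal normal form is a version of that of
\cite{IS}, and the model equation \eqref{model} comes from \cite{Ia}. What we
have not found elsewhere is the chain of contours of Section \ref{s-cont}.

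Section \ref{s-one} describes the kernel of $H_j$, and Section \ref{s-cont}
rotates the contours. Section \ref{s-bnf} gives the normal form. In Section
\ref{s-model} we solve the model problem and prove Theorem \ref{main}. The
Appendix identifies the resonances with the zeros of $\det(1-M)$.

\section{The Poisson kernel of one obstacle.}\label{s-one}

\subsection{Notation and statement}
Fix $A>0$. For a large integer $k$ we put $h=d/(\pi k)$ and $\tau=i\lambda$, and
we let $\lambda$ vary in the rectangle
\[
\cR_k=\Big\{|\Re\lambda-h^{-1}|\le\frac{\pi}{2d},\quad
-1\le\Im\lambda\le(A+1)\ln k\Big\}.
\]
Constants $C,c>0$ do not depend on $k$ or $\lambda$. A quantity is called
\emph{negligible} if it is $\cO(e^{-ch^{-1/3}})$. For $w$ in a bounded subset of
$\cz$ we have
\begin{equation}\label{exp}
h^{C}e^{\Im w/h}\le|e^{-\tau w}|\le h^{-C}e^{\Im w/h}.
\end{equation}
Analytic functions, such as $|p-q|$ for $p\ne q$, are extended holomorphically
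without change of notation.

In this section $Y$ is one of the two boundaries, $Y'$ is the other, and
$o\in Y$, $o'\in Y'$ are the closest points. Let $\nn$ be the outward unit normal
of the obstacle, $S=d\nn>0$ the shape operator and $d\sigma$ the surface measure.
The free Green function, with $\rho=|p-q|$, is the Hankel function
\[
G(p,q)=\frac{e^{-\tau\rho}\,\tau^{n/2-1}}{2(2\pi\rho)^{n/2}\Gamma(n/2)}
\int_0^\infty e^{-v}v^{n/2-1}\Big(1+\frac{v}{2\tau\rho}\Big)^{n/2-1}dv .
\]
Apply Taylor's formula to the last factor. For $\rho$ in a complex neighborhood
of a compact subset of $(0,\infty)$ we get
\begin{equation}\label{hankel}
G=e^{-\tau\rho}\tau^{n/2-1}\Big(\sum_{m\le h^{-1/3}}g_m(\rho)\tau^{-m}
+\text{negligible}\Big),
\end{equation}
with $|g_m|\le C^{m+1}m!$ and $g_0=\frac12(2\pi\rho)^{-n/2}$.

For $\Im\lambda<0$, let $u$ be the decaying solution of $(\Delta+\lambda^2)u=0$
outside $Y$ with $u|_Y=f$, and put $\cN f=\partial_\nn u|_Y$. Green's formula and
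the symmetry of $\cN$ give
\begin{equation}\label{green}
u(q)=\int_Y\big(f\,\partial_\nn G(\cdot,q)-G(\cdot,q)\,\cN f\big)d\sigma
=\int_YH(p,q)f(p)\,d\sigma(p),
\end{equation}
where $H(\cdot,q)=(\partial_\nn-\cN)G(\cdot,q)$. For $Y=Y_j$ and $q\in Y'$ this
is the kernel of $H_j$.

\begin{proposition}\label{kernel}
The operator $\cN:H^{3/2}(Y)\to H^{1/2}(Y)$ continues holomorphically to $\cR_k$.
Write $H(p,q)=e^{-\tau|p-q|}b(p,q)$. There is $\delta>0$ such that the following
holds, where ``close to'' means within complex distance $\delta h^{2/3}$ of.
\begin{enumerate}
\item[(a)] Close to $Y\times Y'$, the function $b$ is holomorphic and
$\cO(h^{-C})$.
\item[(b)] Close to any fixed compact subset of the shadow
$\{\nn(p)\cdot(p-q)>0\}$, it is negligible.
\item[(c)] Close to a fixed real neighborhood of $(o,o')$,
\[
b=\tau^{n/2}\sum_{m\le h^{-1/3}}b_m\tau^{-m}+\text{negligible}.
\]
The $b_m$ are independent of $\lambda$ and holomorphic in a fixed complex
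neighborhood of $(o,o')$. They satisfy $|b_m|\le C^{m+1}m^{2m}$ and
$b_0(o,o')=(2\pi d)^{-n/2}$.
\end{enumerate}
\end{proposition}

\subsection{Complex scaling up to the boundary}
We use the coordinates $(p,t)\mapsto p+t\nn(p)$, $p\in Y$, $t>0$, in the
exterior of $Y$. Their Jacobian is $J=\det(1+tS)$. With $\nabla$ and $\dv$ taken
on $Y$, the operator $J^{1/2}(-\Delta-\lambda^2)J^{-1/2}$ is the case $s=1$ of
\[
P_s=-s^{-2}\partial_t^2-\dv(1+stS)^{-2}\nabla+V(p,st)-\lambda^2 .
\]
Here $V=J^{-1/2}(\partial_t^2+\dv(1+tS)^{-2}\nabla)J^{1/2}$ is a function which
is holomorphic and bounded for $|\arg t|\le\pi/3$. Let $\cH$ be the completion of
$C_0^\infty(Y\times(0,\infty))$ for the norm
\[
\|u\|_\cH^2=\|u\|^2+\|h\partial_tu\|^2+\|(1+t)^{-1}h\nabla u\|^2,
\]
where $\|\cdot\|$ is the norm of $L^2(d\sigma\,dt)$. Unless stated otherwise
$s=e^{-i\pi/4}$, and $P=P_s$.

\begin{lemma}\label{airy}
The operator $h^2P:\cH\to\cH^*$ has an inverse of norm $\cO(h^{-2/3})$. Hence so
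does any perturbation of it of norm $\le ch^{2/3}$, for $c$ small.
\end{lemma}

\begin{proof}
Since $h^2\lambda^2=1+\cO(h\ln k)$, it suffices to treat the form
\[
Q(u,v)=\iint\big(ih^2\partial_tu\,\partial_t\bar v
+h^2(1+stS)^{-2}\nabla u\cdot\nabla\bar v-u\bar v\big)\,d\sigma\,dt .
\]
Put $m(t)=\min(t,1)$. As $S>0$, the eigenvalues of $(1+stS)^{-2}$ have modulus
comparable to $(1+t)^{-2}$ and argument in $[cm,\pi/2]$. Hence
\begin{gather*}
\|h\partial_tu\|^2+\|m^{1/2}(1+t)^{-1}h\nabla u\|^2\le C\Im Q(u,u),\\
\|u\|_\cH^2\le C\big(|Q(u,u)|+\|u\|^2\big).
\end{gather*}
Taking $v=mu$ and using the first inequality, we find
\[
\|m^{1/2}u\|^2\le|Q(u,mu)|+C\Im Q(u,u)+h\|u\|_\cH^2 .
\]
Poincar\'e's inequality on $0<t<h^{2/3}$ gives
$h^{2/3}\|u\|^2\le\|h\partial_tu\|^2+\|m^{1/2}u\|^2$. Altogether
\[
h^{2/3}\|u\|_\cH^2\le C\big(|Q(u,u)|+|Q(u,mu)|\big)+Ch\|u\|_\cH^2 .
\]
The last term can be absorbed, and $\|mu\|_\cH\le2\|u\|_\cH$. This is the
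required lower bound. The operator equals its transpose, so it is also onto.
\end{proof}

Let $\zeta(t)$ be a smooth cut-off, equal to $1$ near $0$, with small support. We
claim that
\begin{equation}\label{dtn}
\cN f=s^{-1}\partial_tu|_{t=0}-\tfrac12(\tr S)f,\qquad\text{where }\
P_su=0,\quad u-\zeta f\in\cH .
\end{equation}
Suppose first that $\Im\lambda<-\frac12$. For real $s>0$, formula \eqref{dtn} is
a change of variables. For $s=e^{-i\beta}$ with $0\le\beta\le\pi/4$, the two
derivative terms in the form of $P_s$ have arguments in $[0,\pi/2]$, while
$\Im(V-\lambda^2)\ge c/h$. So $P_s$ is invertible on this arc by Lax--Milgram,
and hence near it. The right side of \eqref{dtn} is then holomorphic in $s$ near
the arc, and is therefore constant. This proves the claim for
$\Im\lambda<-\frac12$. By Lemma \ref{airy} and elliptic regularity, \eqref{dtn}
with $s=e^{-i\pi/4}$ continues $\cN$ to all of $\cR_k$.

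For small $z\in\rz^{n+1}$ let $\Phi_z(p)$ be the point of $Y$ nearest to $p+z$.
The map $\Phi_z$ is an analytic diffeomorphism of $Y$. Define $P^z$ by
$P^z(u\circ\Phi_z)=(Pu)\circ\Phi_z$, with $\Phi_z$ acting on the variable $p$.
Both $\Phi_z$ and the coefficients of $P^z$ extend holomorphically to small
$z\in\cz^{n+1}$. The coefficients of the tangential derivatives remain
$\cO((1+t)^{-2})$, so $h^2(P^z-P)=\cO(|z|):\cH\to\cH^*$.

\begin{lemma}\label{local}
There is $c_1>0$ such that $P^z$ is invertible for $|z|\le c_1h^{2/3}$, and the
following holds. Let $v$ be smooth and supported in $t\le1$, and let $P^zu=0$,
$u-v\in\cH$. Then for every $p_0\in Y$,
\[
|\partial_t(u-v)(p_0,0)|\le h^{-C}\sup_{p,t}\,
e^{-c_1h^{-1/3}\dist(p,p_0)}\,|P^zv(p,t)| .
\]
\end{lemma}

\begin{proof}
Let $\phi=c_1h^{-1/3}\dist(\cdot,p_0)$, so that $|h\nabla\phi|\le c_1h^{2/3}$.
Then $e^{-\phi}h^2P^ze^{\phi}$ differs from $h^2P$ by $\cO(c_1h^{2/3})$. For
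small $c_1$, Lemma \ref{airy} gives
$\|e^{-\phi}(u-v)\|\le C\|e^{-\phi}P^zv\|$. On the half-ball of radius $h$ about
$(p_0,0)$ we have $\phi=\cO(1)$. Rescaled to unit size, $h^2P^z$ is strongly
elliptic there, with coefficients bounded in $C^\infty$, and $u-v$ vanishes on
the flat side. The boundary estimates of \cite{ADN} bound the gradient of $u-v$
at the center by its $L^2$ norm and the supremum of $P^zv$, up to a power of $h$.
\end{proof}

\subsection{Proof of Proposition \ref{kernel}}
(a) By \eqref{hankel} we need only consider the term $\cN G(\cdot,q)$. Define
$\cN^z$ as in \eqref{dtn}, with $P^z$ and $S\circ\Phi_z$ in place of $P$ and $S$.
Put $f(p)=G(\Phi_z(p),q)$. The function $\cN^zf(p_0)$ is holomorphic in
$(z,q,\lambda)$, and for real $z$ it is the value of $\cN G(\cdot,q)$ at
$\Phi_z(p_0)$. Since $z\mapsto\Phi_z(p_0)$, restricted to $T_{p_0}Y$, is an
analytic chart, this gives the holomorphic extension.

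To bound it, let $|z|$ and the distance from $q$ to $Y'$ be $\cO(\delta h^{2/3})$,
and put $\psi(p)=|\Phi_z(p)-q|$. Then $\nabla\Im\psi=\cO(\delta h^{2/3})$, so
\eqref{exp} gives
\[
|P^z(\zeta f)(p,t)|\le h^{-C}|e^{-\tau\psi(p)}|
\le h^{-C'}|e^{-\tau\psi(p_0)}|\,e^{C\delta h^{-1/3}\dist(p,p_0)} .
\]
If $C\delta\le c_1$, Lemma \ref{local} with $v=\zeta f$ yields
$|\cN^zf(p_0)|\le h^{-C}|e^{-\tau\psi(p_0)}|$. This is (a).

It suffices to prove (b) and (c) at real points. Indeed, in analytic coordinates
every nearby point lies on a complex line which is the complexification of a
real line. By (a), the function to be estimated is $\cO(h^{-C})$ on a half-disc
of radius $ch^{2/3}$ in this line. If it is negligible on the diameter, the two
constants theorem makes it negligible on the half-disc of half the radius. We
decrease $\delta$ accordingly. At real points we use the next lemma.

\begin{lemma}\label{compare}
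Let $q\in Y'$, $p_0\in Y$ and $f=G(\cdot,q)|_Y$. Let $W=e^{-\tau\varphi}w$, where
$\varphi$ and $w=\cO(h^{-C})$ are holomorphic in a fixed complex neighborhood of
$(p_0,0)$. Suppose that $\varphi$ is independent of $\lambda$ and real at real
points, with $\partial_t\varphi(p_0,0)>0$. Suppose also that
$e^{\tau\varphi}(\Delta+\lambda^2)W$ is negligible in this neighborhood, and that
$W|_{t=0}-f$ is negligible in $C^2$ near $p_0$. Then
$\cN f(p_0)-\partial_tW(p_0,0)$ is negligible.
\end{lemma}

\begin{proof}
For $p\in Y$ near $p_0$ and small $t\ge0$ we have $\Im\varphi(p,st)\le-ct$. Hence
$\tilde W(p,t)=(J^{1/2}W)(p,st)$ and its derivatives are $\cO(h^{-C}e^{-ct/h})$,
and $P\tilde W$ is negligible. Take a cut-off $\chi(p)$, equal to $1$ near $p_0$,
with small support, and put
\[
v=\zeta(t)\big(f+\chi(p)(\tilde W-W|_{t=0})\big).
\]
Then $v|_{t=0}=f$ and $Pv=\cO(h^{-C})$. For $p$ near $p_0$ we have
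$v=\zeta\tilde W+\zeta(f-W|_{t=0})$, so $Pv$ is negligible there. By Lemma
\ref{local} we may replace $u$ by $v$ in \eqref{dtn}, with a negligible error at
$p_0$. Finally $s^{-1}\partial_t\tilde W=\partial_tW+\frac12(\tr S)W$ at $t=0$.
\end{proof}

The estimate is uniform when $(p_0,q)$ ranges over a compact set on which the
hypotheses hold uniformly.

(b) In the shadow, $W=G(\cdot,q)$ itself satisfies the hypotheses. So
$H=\partial_tG-\cN G$ is negligible.

(c) For $q$ near $o'$, let $\varphi$ be the analytic solution of
$(\nabla_{\rz^{n+1}}\varphi)^2=1$ near $o$ with $\varphi=\rho$ on $Y$ and
$\partial_t\varphi>0$. It exists by the Cauchy--Kovalevskaya theorem, because the
tangential gradient of $\rho$ vanishes at $(o,o')$. Let $X$ be the vector field
$2\nabla_{\rz^{n+1}}\varphi$. Solve the transport equations
\[
(X+\Delta\varphi)w_m=\Delta w_{m-1},\qquad w_m|_Y=g_m(\rho),\qquad w_{-1}=0 .
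\]
To bound $w_m$, use holomorphic coordinates, depending on $q$, in which $Y$ is a
coordinate hyperplane and $X$ is the derivative in the remaining coordinate. Join
two fixed concentric polydiscs by $m+1$ polydiscs whose radii decrease in equal
steps. Let $s_j$ be the supremum of $|w_j|$ on the $j$-th one, $0\le j\le m$.
Cauchy's inequalities give $s_j\le C^{j+1}j!+Cm^2s_{j-1}$. Thus
$|w_m|\le C^{m+1}m^{2m}$ in a fixed neighborhood.

It follows that
$W=e^{-\tau\varphi}\tau^{n/2-1}\sum_{m\le h^{-1/3}}w_m\tau^{-m}$ satisfies the
hypotheses of Lemma \ref{compare}, since its last term is negligible. So
$H=\partial_t(G-W)$ up to a negligible error. This is (c), with
\[
b_m=(\partial_t\varphi-\partial_t\rho)g_m+\partial_t(g_{m-1}-w_{m-1}),
\qquad g_{-1}=0 .
\]
At $(o,o')$ we have $\partial_t\varphi=-\partial_t\rho=1$, so
$b_0=2g_0(d)=(2\pi d)^{-n/2}$. \qed

\section{Rotation of the contours.}\label{s-cont}

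\subsection{Coordinates and the rotated operator}
Put $o_1=(0,0)$ and $o_2=(d,0)$ in $\rz\times\rz^n$, and let $e_0=(1,0)$. Let
$\omega_1=\nn\cdot e_0$ on $Y_1$ and $\omega_2=-\nn\cdot e_0$ on $Y_2$. The front
sides $\{\omega_j>0\}$ are graphs $(-\psi_1(x),x)$ and $(d+\psi_2(y),y)$. Here
$\psi_j$ is analytic with positive definite Hessian, and
$\psi_j(x)=\frac12S_jx\cdot x+\cO(|x|^3)$. The distance between two such points is
\[
\ell(x,y)=\big((d+\psi_1(x)+\psi_2(y))^2+|x-y|^2\big)^{1/2}
=d+\ell_0(x,y)+\cO(|(x,y)|^3),
\]
where
\[
\ell_0(x,y)=\frac{|x-y|^2}{2d}+\frac12S_1x\cdot x+\frac12S_2y\cdot y
\]
is positive definite. On compact subsets of the front sides, convexity gives
\begin{multline}\label{radial}
(x\cdot\partial_x+y\cdot\partial_y)\ell
=\frac{(d+\psi_1+\psi_2)(x\cdot\nabla\psi_1+y\cdot\nabla\psi_2)+|x-y|^2}{\ell}\\
\ge c(|x|^2+|y|^2).
\end{multline}

Fix a small ball $\bz\subset\rz^n$ centered at $0$. Let $b_{j,m}(x,y)$ be the
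coefficient $b_m$ of Proposition \ref{kernel} for $Y=Y_j$, multiplied by the
density of $d\sigma$ on $Y_j$. That density is $1$ at the origin. Put
$\eps=\tau^{-1/2}$, with $\arg\eps$ near $-\pi/4$. For $x,y\in h^{-1/2}\bz$ define
\begin{equation}\label{K}
K_j(x,y)=e^{-\eps^{-2}(\ell(\eps x,\eps y)-d)}
\sum_{m\le h^{-1/3}}b_{j,m}(\eps x,\eps y)\,\eps^{2m},
\end{equation}
and put $K_j=0$ elsewhere. We regard $K_1,K_2$ as operators on $L^2(\rz^n)$. The
first integrates in $x$ and the second in $y$.

\begin{proposition}\label{rotate}
Suppose that $\|(1-e^{-2d\tau}K_2K_1)^{-1}\|\le h^{-C}$ on a compact set
$\cK\subset\cR_k$, and that $k$ is large. Then $\det(1-M)$ has no zeros on $\cK$.
In every open subset of $\cR_k$ whose boundary lies in $\cK$, it has as many zeros
as $\det(1-e^{-2d\tau}K_2K_1)$.
\end{proposition}

\subsection{Changing one contour}
By a \emph{pair} we mean two Hilbert--Schmidt operators $T_1:E_1\to E_2$ and
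$T_2:E_2\to E_1$, holomorphic in $\lambda$. Its determinant is
$\det(1-T_2T_1)=\det(1-T_1T_2)$. Its \emph{resolvent norm} is the largest of $1$,
$\|(1-T_2T_1)^{-1}\|$ and $\|(1-T_1T_2)^{-1}\|$. Two pairs are joined by a
\emph{step of size $R\ge1$ and error $\eta$} if all four operators have norm
$\le R$ and, possibly after exchanging the indices $1$ and $2$,
\[
E_1=E_1',\qquad\|T_2T_1-T_2'T_1'\|\le\eta .
\]

\begin{lemma}\label{step}
Suppose that one of the two pairs has resolvent norm $\le\Gamma$ on $\cK$, and
that $\Gamma\eta\le\frac12$. Then the other has resolvent norm $\le3R^2\Gamma$ on
$\cK$. The two determinants have equally many zeros in every open subset of
$\cR_k$ whose boundary lies in $\cK$.
\end{lemma}

\begin{proof}
For $0\le t\le1$ and $\lambda\in\cK$, the operator $1-(1-t)T_2T_1-tT_2'T_1'$ has
an inverse of norm $\le2\Gamma$. By Hurwitz's theorem the number of zeros of its
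determinant does not depend on $t$. For the other product, use
\[
(1-T_1'T_2')^{-1}=1+T_1'(1-T_2'T_1')^{-1}T_2' .\qedhere
\]
\end{proof}

Our pairs consist of integral operators on contours in the complexifications of
$Y_1$ and $Y_2$, acting on $L^2$ of the real parameter domains. If we change the
contour or the measure on $Y_2$ only, then the product on the first space changes
only through the middle integral $\int H_1(p,q)H_2(q,p')\,d\sigma(q)$. The same
holds with the obstacles exchanged. For a compact $D\subset\rz^n$ with smooth
boundary and a holomorphic $F$, the divergence theorem gives
\begin{equation}\label{stokes}
\frac{d}{d\theta}\int_{e^{-i\theta}D}F(y)\,dy
=-ie^{-in\theta}\int_{\partial D}F(e^{-i\theta}y)\,y\cdot\nn_D\,d\sigma .
\end{equation}
So the error of a rotation is controlled by the integrand on the edge.

\subsection{Proof of Proposition \ref{rotate}}
We join $(H_1,H_2)$ to $(e^{-d\tau}K_1,e^{-d\tau}K_2)$ by four groups of steps.

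\smallskip
{\bf A. Removing the back sides.} Let
$c_0=d/\operatorname{diam}(\Omega_1\cup\Omega_2)$ and
\[
\chi_j=\big(1+\exp(h^{-1/3}(\tfrac12c_0-\omega_j))\big)^{-1}.
\]
Close to $Y_j$ this function is holomorphic and bounded. It is negligible where
$\Re\omega_j\le c_0/3$, and $1-\chi_j$ is negligible where $\Re\omega_j\ge2c_0/3$.
We claim that for $p,p'\in Y_1$ the integral
\begin{equation}\label{back}
\int_{Y_2}H_1(p,q)H_2(q,p')\,(1-\chi_2(q))\,d\sigma(q)
\end{equation}
is negligible. Its integrand is $e^{-\tau\Psi}$ times an amplitude
$\cO(h^{-C})$, where $\Psi(q)=|q-p|+|q-p'|$.

Let $u,u'$ be the unit vectors along $q-p$ and $q-p'$. Their $e_0$-components are
at least $c_0$. At a critical point of $\Psi$ we have $u+u'=2\gamma\nn(q)$ with
$\gamma\ne0$. Since $u+u'$ is orthogonal to $u-u'$, this gives
$\gamma=\nn(q)\cdot u'$. Also $\gamma\,\nn(q)\cdot e_0\ge c_0$. There are two cases.
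\begin{itemize}
\item If $\gamma>0$, then $\gamma\ge c_0$ and $(q,p')$ lies in the shadow, so
Proposition \ref{kernel}(b) applies to $H_2$.
\item If $\gamma<0$, then $\omega_2(q)\ge c_0$, so $1-\chi_2$ is negligible.
\end{itemize}
By compactness there is $c>0$ such that the amplitude is negligible close to the
set where $|\nabla\Psi|\le c$, uniformly in $p,p'$. By Stokes' theorem we may move
$Y_2$ to the contour $q\mapsto\Phi_{z(q)}(q)$, where
$z(q)=-i\delta'h^{2/3}\nabla\Psi(q)$ and $\delta'>0$ is small. On this contour
\[
\Im\Psi=-\delta'h^{2/3}|\nabla\Psi(q)|^2+\cO(h^{4/3}).
\]
By \eqref{exp} the integrand is negligible everywhere on it, which proves the
claim.

We may thus replace $d\sigma$ by $\chi_2d\sigma$ on $Y_2$, and then, by symmetry,
by $\chi_1d\sigma$ on $Y_1$. These are two steps of size $h^{-C}$ with negligible
error.

\smallskip
{\bf B. A small rotation.} Let $D_j=\{\omega_j\ge c_0/4\}$, viewed in $\rz^n$
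through the graph coordinates, and let $\theta_0=h^{3/4}$. We replace $Y_2$ by
$e^{-i\theta_0}D_2$, and then $Y_1$ by $e^{-i\theta_0}D_1$, keeping the measures
$\chi_jd\sigma$. All points involved lie within $Ch^{3/4}\ll h^{2/3}$ of the real
domain. By Proposition \ref{kernel}(a) and \eqref{exp}, the kernels are
$\cO(e^{Ch^{-1/4}})$ there. The factor $\chi_j$ is negligible on
$Y_j\setminus D_j$ and on $e^{-i\theta}\partial D_j$ for $0\le\theta\le\theta_0$.
By \eqref{stokes}, these are two steps of size $e^{Ch^{-1/4}}$ with negligible
error.

\smallskip
{\bf C. Localization.} By \eqref{radial} and Taylor's formula in $\theta_0$,
\[
\Im\ell(e^{-i\theta_0}x,e^{-i\theta_0}y)\le-c\theta_0(|x|^2+|y|^2)
\qquad\text{on }D_1\times D_2 .
\]
So the kernels are now $\cO(h^{-C})$ everywhere, and $\cO(e^{-ch^{-1/4}})$
outside $\bz\times\bz$. We replace them by $0$ outside $\bz\times\bz$. On
$\bz\times\bz$ we drop $\chi_j$ and use Proposition \ref{kernel}(c). The kernels,
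including the density of $d\sigma$, become
\begin{equation}\label{wkb}
e^{-\tau\ell}\,\tau^{n/2}\sum_{m\le h^{-1/3}}b_{j,m}\tau^{-m},
\end{equation}
taken on the contour $e^{-i\theta_0}\bz$ on both obstacles. This is one step of
size $h^{-C}$ and error $\cO(e^{-ch^{-1/4}})$. Discarding $L^2(D_j\setminus\bz)$
changes neither the determinant nor the resolvent norm.

\smallskip
{\bf D. Increasing the angle.} The sums in \eqref{wkb} are holomorphic and
bounded in a fixed complex neighborhood of the origin. If $\bz$ and $\delta_1>0$
are small, then
\begin{equation}\label{sector}
\Im\ell(e^{-i\theta_1}x,e^{-i\theta_2}y)\le-c\theta(|x|^2+|y|^2),
\qquad x,y\in\bz,
\end{equation}
whenever $0<\theta\le\pi/4$ and $\theta_1,\theta_2\in\cz$ satisfy
$|\theta_j-\theta|\le\delta_1\theta$. To see this, let first
$\theta_1=\theta_2=\theta$. The quadratic part contributes
$-\sin(2\theta)\ell_0(x,y)$. The remainder is real for $\theta=0$, so it
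contributes $\cO(\theta|(x,y)|^3)$. The general case follows because the
derivatives in $\theta_1,\theta_2$ are $\cO(|x|^2+|y|^2)$.

Suppose that both contours have the angle $\theta\in[\theta_0,\pi/4]$, and that
$|\theta'-\theta|\le\delta_1\theta$. Turn the second contour to the angle
$\theta'$, and then the first. By \eqref{sector} and \eqref{stokes}, these are two
steps of size $h^{-C}$ and error $\cO(h^{-C}e^{-c\theta/h})=\cO(e^{-c'h^{-1/4}})$.
The constants do not depend on $\theta$. Taking
$\theta'=\min((1+\delta_1)\theta,\pi/4)$ each time, we reach $\pi/4$ in
$\cO(\ln k)$ steps. Two more steps lead to the angle
$\theta_*=\pi/4+\cO(h\ln k)$ defined by $e^{-i\theta_*}=h^{-1/2}\eps$, which is
holomorphic in $\lambda$. After dilation by $h^{1/2}$ and extension by zero, the
resulting pair is $(e^{-d\tau}K_1,e^{-d\tau}K_2)$.

\smallskip
We now apply Lemma \ref{step} along the chain, starting from its end. The last
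pair has resolvent norm $\le h^{-C}$ on $\cK$. Each step of {\bf D} and {\bf C}
multiplies this bound by at most $h^{-C}$. So it stays below $e^{C\ln^2k}$, while
the errors are $\cO(e^{-ch^{-1/4}})$. In the four steps of {\bf B} and {\bf A} it
stays below $e^{Ch^{-1/4}}$, while the errors are $\cO(e^{-ch^{-1/3}})$. The lemma
therefore applies at every step. \qed

\section{Birkhoff normal form.}\label{s-bnf}

\begin{proposition}\label{bnf}
There are polynomials $F_j(\alpha)$ of degree $\le j+1$, $j\ge1$, and an
orthonormal basis $(\varphi_\alpha)_{\alpha\in\nz^n}$ of $L^2(\rz^n)$, with the
following property. Fix $r\ge1$ and put
\[
F^r_\alpha(\tau)=\mu\cdot\Big(\alpha+\frac12\Big)+\sum_{j=1}^r\tau^{-j}F_j(\alpha).
\]
Let $L=C_1\ln k$, where $C_1$ is any sufficiently large constant. Define $M_0$ by
$M_0\varphi_\alpha=e^{-F^r_\alpha(\tau)}\varphi_\alpha$ for $|\alpha|\le L$ and
$M_0\varphi_\alpha=0$ for $|\alpha|>L$. Then there is an operator $U_r=1+o(1)$,
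holomorphic in $\lambda$, such that in operator norm
\[
U_r^{-1}K_2K_1U_r=M_0+\cO(h^r).
\]
\end{proposition}

\subsection{Expansion of the kernels}
Let $\cP_m$ be the space of polynomials in $(x,y)$ of degree $\le m$ which have
the parity of $m$. Let $\cW_m$ be the span of the operators
$x^\beta\partial_x^\gamma$ with $|\beta|+|\gamma|\le m$ and
$|\beta|+|\gamma|\equiv m$ modulo $2$.

For $x,y\in h^{-1/2}\bz$ and $\eps'$ on the segment $[0,\eps]$, the real part of
$\eps'^{-2}(\ell(\eps'x,\eps'y)-d)$ is at least $\ell_0(x,y)/2$, since $\bz$ is
small. The terms with $m\ge m_0$ of the sum in \eqref{K} add up to
$\cO(h^{m_0})$. Taylor's formula therefore expands $K_j$ in powers of $\eps$. The
remainder of order $m_0$ is $\cO(|\eps|^{m_0}e^{-c(|x|^2+|y|^2)})$, so the
expansion holds in operator norm. As a formal series in $\eps$, each of the two
kernels has the form
\begin{equation}\label{class}
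(2\pi d)^{-n/2}e^{-\ell_0+f},\qquad f=\sum_{m\ge1}\eps^mf_m,\quad f_m\in\cP_{m+2}.
\end{equation}

Since $[\cW_{m+2},\cW_{m'+2}]\subset\cW_{m+m'+2}$, the formal series
$\sum_{m\ge1}\eps^mW_m$ with $W_m\in\cW_{m+2}$ form a Lie algebra. By the
Campbell--Hausdorff formula their exponentials form a group $\cG$. It is stable
under transposition and under linear changes of the variable $x$.

\begin{lemma}\label{factor}
For $f$ as in \eqref{class}, there is $g\in\cG$ with
$e^{-\ell_0+f}=g(x,\partial_x)e^{-\ell_0}$.
\end{lemma}

\begin{proof}
Let $W\in\cW_{m+2}$, $m\ge1$, and write
$e^{t\eps^mW}e^{-\ell_0+f}=e^{-\ell_0+f^t}$. Then
\[
\partial_tf^t=\eps^m\,W\big(x,\partial_x+\partial_x(f^t-\ell_0)\big)1 .
\]
If $f^t$ is as in \eqref{class}, then
$\partial_x(f^t-\ell_0)\in\sum_{j\ge0}\eps^j\cP_{j+1}$, and the right side is again
as in \eqref{class}. Its coefficient of order $j$ involves only the coefficients
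of $f^t$ of order $\le j-m$. By induction on the order, $f^t$ stays in the class
\eqref{class}, and
\[
f^1=f+\eps^m\,W(x,\partial_x-\partial_x\ell_0)1+\cO(\eps^{m+1}).
\]
Now $(x,\partial_x\ell_0)$ are linear coordinates on $\rz^{2n}$. By induction on
the degree, $W\mapsto W(x,\partial_x-\partial_x\ell_0)1$ maps $\cW_{m+2}$ onto
$\cP_{m+2}$. So we can remove $f_1,f_2,\dots$ in turn. The product of the
exponentials used converges formally in $\cG$, and $g$ is its inverse.
\end{proof}

Let $T$ be the operator with kernel $(2\pi d)^{-n/2}e^{-\ell_0}$, integrating in
$x$. By the lemma we have formally $K_1=Tg_1$ and $K_2=g_2T^*$, with
$g_1,g_2\in\cG$. Hence
\begin{equation}\label{product}
K_2K_1=g_2K_0g_1,\qquad K_0=T^*T .
\end{equation}

\subsection{The leading term}
A Gaussian integration shows that the kernel of $K_0$ is
$(2\pi)^{-n/2}(\det Q_1)^{1/2}e^{-\phi(x,x')}$, where
\begin{gather*}
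\phi(x,x')=\min_y\big(\ell_0(x,y)+\ell_0(x',y)\big)
=\tfrac12Q_0x\cdot x+\tfrac12Q_0x'\cdot x'-Q_1x\cdot x',\\
Q_1=(2d)^{-1}(1+dS_2)^{-1},\qquad Q_0=S_1+d^{-1}-Q_1 .
\end{gather*}
We have $Q_0>Q_1>0$. After a linear change of the variable $x$, which we make
unitary by a constant factor, we therefore have
\[
Q_0=\diag(\coth\mu_j'),\qquad Q_1=\diag(1/\sinh\mu_j'),\qquad\mu_j'>0 .
\]
The form $\phi$ is the quadratic part of the length of the reflected ray from $x$
to $x'$. So $D\kappa$ is the map $(x,-\partial_x\phi)\mapsto(x',\partial_{x'}\phi)$.
Its eigenvalues are $e^{\pm\mu_j'}$, and we may take $\mu_j'=\mu_j$. By Mehler's
formula, the normalized Hermite functions $\varphi_\alpha$ satisfy
\[
K_0\varphi_\alpha=e^{-\mu\cdot(\alpha+\frac12)}\varphi_\alpha .
\]

\subsection{Proof of Proposition \ref{bnf}}
Let $Z_j=(x_j+\partial_{x_j})/\sqrt2$, so that
$Z_j^*Z_j\varphi_\alpha=\alpha_j\varphi_\alpha$. Each $\cW_m$ is spanned by
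monomials $Z^{*\beta}Z^\gamma$, and
\[
K_0Z^{*\beta}Z^\gamma=e^{-\mu\cdot(\beta-\gamma)}Z^{*\beta}Z^\gamma K_0 .
\]
So conjugation by $K_0$ preserves $\cG$, and \eqref{product} becomes
$K_2K_1=gK_0$ with $g\in\cG$. Conjugate this by $\exp(\eps^mW)$, where
$W\in\cW_{m+2}$. The coefficient of $\eps^m$ in $\log g$ changes by
$W-K_0WK_0^{-1}$, and the lower coefficients do not change. By \eqref{nonres} we
can thus remove, order by order, all monomials with $\beta\ne\gamma$.

A monomial $Z^{*\beta}Z^\beta$ lies in $\cW_{m+2}$ only if $m=2j$ is even and
$|\beta|\le j+1$. It acts on $\varphi_\alpha$ as a polynomial of degree $|\beta|$
in $\alpha$. We obtain $U=\sum_m\eps^mU^{(m)}\in\cG$ and polynomials $F_j$ of
degree $\le j+1$ such that, as formal series in $\eps=\tau^{-1/2}$,
\begin{equation}\label{formal}
K_2K_1U\varphi_\alpha=\exp\Big(-\mu\cdot\big(\alpha+\tfrac12\big)
-\sum_{j\ge1}\tau^{-j}F_j(\alpha)\Big)U\varphi_\alpha .
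\end{equation}

Let $\Pi$ be the orthogonal projection on the span of the $\varphi_\alpha$ with
$|\alpha|\le L$. Every differential operator $W$ with polynomial coefficients
satisfies
\[
\|W\Pi\|=\cO(L^C),\qquad\|WK_0(1-\Pi)\|=\cO(L^Ce^{-\mu_1L}).
\]
Put $U_r=1+\sum_{m=1}^{2r+1}\eps^mU^{(m)}\Pi=1+\cO(h^{1/2}L^C)$. We estimate
$K_2K_1U_r-U_rM_0$ on the two spectral subspaces of $\Pi$.

On the range of $\Pi$, expand $K_2K_1$ and $M_0$ up to order $\eps^{2r+1}$. By
\eqref{formal} all terms of total order $\le2r+1$ cancel, and what remains is
$\cO(h^{r+1}L^C)$.

On the kernel of $\Pi$ the operator equals $K_2K_1$. Each coefficient in the
expansion of $K_2K_1$ has the form $WK_0$. So its norm there is
$\cO(h^{r+1}+L^Ce^{-\mu_1L})$.

For large $C_1$ both bounds are $\cO(h^r)$. \qed

\section{The model problem and the proof of Theorem \ref{main}.}\label{s-model}

Fix $N$ and $A$, and choose an integer $r\ge N+1+2d(A+1)$. The model equation is
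\begin{equation}\label{model}
E_{\alpha,k}(\lambda):=2d\tau+F^r_\alpha(\tau)-2\pi ik=0 .
\end{equation}
With $\lambda=kw$ it reads
\[
w=\frac\pi d+\frac{i}{2d}\Big(\frac{\mu\cdot(\alpha+\frac12)}{k}
+\sum_{j=1}^r\frac{F_j(\alpha)}{k^{j+1}}(iw)^{-j}\Big).
\]
Here $F_j(\alpha)/k^{j+1}$ is a homogeneous polynomial of degree $j+1$ in
$(\alpha/k,1/k)$. By the implicit function theorem there is a solution $w$ near
$\pi/d$ which is holomorphic in $(\alpha/k,1/k)$ near $0$. Its homogeneous Taylor
term of degree $j$ has the form $a_j(\alpha)/k^j$ with $\deg a_j\le j$. This term
does not depend on $r$ once $r\ge j-1$, and $a_1$ has the stated value. This
defines the polynomials of the theorem. The corresponding root $z_{\alpha,k}=kw$
of \eqref{model} satisfies, for $|\alpha|\le L$,
\begin{equation}\label{root}
z_{\alpha,k}=\lambda^N_{\alpha,k}+\cO(k^{-N-1}L^{N+2})
=\frac{\pi k}{d}+\frac{i}{2d}\mu\cdot\Big(\alpha+\frac12\Big)+o(1).
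\end{equation}

For $\lambda\in\cR_k$ and $|\alpha|\le L$ we have
$E_{\alpha,k}(\lambda)=(2di+o(1))(\lambda-z_{\alpha,k})$ and
$|\Im E_{\alpha,k}(\lambda)|\le\pi+o(1)$. Hence
\begin{equation}\label{lower}
|1-e^{-E_{\alpha,k}(\lambda)}|\ge c\min(1,|\lambda-z_{\alpha,k}|).
\end{equation}
In particular, the zeros in $\cR_k$ of
\[
\det(1-e^{-2d\tau}M_0)=\prod_{|\alpha|\le L}\big(1-e^{-E_{\alpha,k}}\big)
\]
are the points $z_{\alpha,k}$ which lie there, one for each index $\alpha$.

Consider the open discs of radius $k^{-N-1/2}$ centered at the $z_{\alpha,k}$,
$|\alpha|\le L$. Call the connected components of their union \emph{clusters}.
There are $\cO(L^n)$ discs, so each cluster has diameter $o(k^{-N})$. By
\eqref{root}, $\lambda^N_{\alpha,k}$ lies in the same cluster as $z_{\alpha,k}$.
Let $\cK$ be the complement of the clusters in $\cR_k$. The operator $M_0$ is
diagonal in an orthonormal basis, so \eqref{lower} gives
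\[
\|(1-e^{-2d\tau}M_0)^{-1}\|\le Ck^{N+1/2}\qquad\text{on }\cK .
\]
No separation between the roots is needed here, which is why there is no
Diophantine condition.

On $\cR_k$ we have $|e^{-2d\tau}|\le k^{2d(A+1)}$. By Proposition \ref{bnf} and the
choice of $r$,
\[
U_r^{-1}(1-e^{-2d\tau}K_2K_1)U_r=1-e^{-2d\tau}M_0+\cO(k^{-N-1}).
\]
So the hypothesis of Proposition \ref{rotate} holds on $\cK$. By the homotopy in
the proof of Lemma \ref{step}, the determinants of the two operators have equally
many zeros in each cluster contained in the interior of $\cR_k$. Proposition
\ref{rotate} and Lemma \ref{det} below now give two conclusions for large $k$:
\begin{itemize}
\item every resonance in $\cR_k$ lies in a cluster;
\item each cluster in the interior of $\cR_k$ contains as many resonances as
points $\lambda^N_{\alpha,k}$, $|\alpha|\le L$, counted with multiplicity.
\end{itemize}

Take $B\in\frac\pi d(\zz+\frac12)$ large, and let $\Lambda$ be the union of
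$\Lambda_{A,B}$ and all clusters which meet it. By \eqref{root}, each of these
clusters lies in the interior of its rectangle $\cR_k$. The rectangles cover the
part of $\Lambda_{A,B}$ where $\Im\lambda\ge-1$, and there are no resonances below
it. For $|\alpha|\le\sqrt k$ we have
\[
\lambda^N_{\alpha,k}=\frac{\pi k}{d}+\frac{i}{2d}\mu\cdot\Big(\alpha+\frac12\Big)
+\cO(1).
\]
If $C_1$ is large, it follows that $\lambda^N_{\alpha,k}\in\Lambda$ forces
$|\alpha|\le L$. Any matching within each cluster now defines $b_N$, and
$b_N(\lambda)-\lambda=o(|\lambda|^{-N})$.

Finally, the same clusters serve for all $A'\in(0,A]$. Those of index $k$ meet
the curve $\Im\lambda=A'\ln\Re\lambda$ only for $A'$ in a set of measure
$\cO(k^{-N-1/2}L^n)$. This is summable in $k$. By the Borel--Cantelli lemma, for
almost every $A'$ the curve meets only finitely many clusters. For such $A'$ and
large $B$ we have $\Lambda=\Lambda_{A',B}$. This completes the proof of Theorem
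\ref{main}. \qed

\appendix
\section{The poles and the determinant of $1-M$.}

The next lemma is essentially in \cite{Ge}. We include a proof, based on two
standard results.

The first is complex scaling near infinity; see \cite{SZ91}, and \cite{Sj} for a
treatment in all dimensions. Fix a ball containing the obstacles and a small
$\theta>0$. There is an elliptic operator $\Delta_\theta$ on $\rz^{n+1}$, equal to
$\Delta$ in the ball, with the following properties for $|\arg\lambda|<\theta$.
The operator $-\Delta_\theta-\lambda^2:H^2(\rz^{n+1})\to L^2(\rz^{n+1})$ has a
holomorphic inverse $R_0(\lambda)$, whose kernel equals $G$ in the ball. Its
Dirichlet realization on $X=\rz^{n+1}\setminus(\Omega_1\cup\Omega_2)$ is Fredholm
of index $0$. The multiplicity of $\lambda$ as a resonance is the algebraic
multiplicity of $\lambda^2$ as an eigenvalue of the Dirichlet realization of
$-\Delta_\theta$.

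The second is the multiplicity of Gohberg and Sigal \cite{GS}, defined at each
point for a holomorphic family of Fredholm operators which is invertible
somewhere. It is additive under composition and vanishes where the family is
invertible. For a family $T-\lambda^2$ at $\lambda\ne0$, it is the algebraic
multiplicity of the eigenvalue $\lambda^2$. For a trace class perturbation of the
identity, it is the order of vanishing of the determinant.

\begin{lemma}\label{det}
For large $k$, the resonances in $\cR_k$ are the zeros of $\det(1-M(\lambda))$,
with the same multiplicities.
\end{lemma}

\begin{proof}
Let ${\mathcal Y}=L^2(X)\oplus H^{3/2}(Y_1)\oplus H^{3/2}(Y_2)$, and define
\[
{\mathcal A}(\lambda):H^2(X)\to{\mathcal Y},\qquad
{\mathcal A}u=\big((-\Delta_\theta-\lambda^2)u,\ u|_{Y_1},\ u|_{Y_2}\big).
\]
Split $H^2(X)$ into $H^2\cap H^1_0$ and a complement. Then ${\mathcal A}$ is
triangular, with the Dirichlet realization and an isomorphism on the diagonal. So
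it has index $0$, and its multiplicities are those of the resonances.

For $f\in H^{3/2}(Y_j)$, let $L_jf$ be the first integral in \eqref{green}, with
the kernel of $R_0$ in place of $G$. It belongs to
$H^2(\rz^{n+1}\setminus\Omega_j)$, is annihilated by $\Delta_\theta+\lambda^2$, and
is holomorphic in $\lambda\in\cR_k$ by Proposition \ref{kernel}. Its traces on
$Y_j$ and on the other boundary are $f$ and $H_jf$. This holds for
$\Im\lambda<0$, and so everywhere by continuation. Extending $g\in L^2(X)$ by
zero, put ${\mathcal B}(g,f_1,f_2)=(R_0g+L_1f_1+L_2f_2)|_X$. Then
\[
{\mathcal A}{\mathcal B}=
\begin{pmatrix}1&0&0\\ *&1&H_2\\ *&H_1&1\end{pmatrix}.
\]
The $H_j$ have smooth kernels. So ${\mathcal A}{\mathcal B}$, and hence
${\mathcal B}$, is Fredholm of index $0$.

Suppose that ${\mathcal B}(g,f_1,f_2)=0$. Then $g=0$, and $L_1f_1=-L_2f_2$ on $X$.
These two functions glue to a solution of $(\Delta_\theta+\lambda^2)u=0$ in
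$H^2(\rz^{n+1})$, which must vanish. So $f_1=f_2=0$. Thus ${\mathcal B}$ is
invertible throughout $\cR_k$, and ${\mathcal A}$ has the same multiplicities as
the matrix above. By row and column operations these are the multiplicities of
$1-H_2H_1$. Its determinant is the same on $H^{3/2}(Y_1)$ and on $L^2(Y_1)$, since
the kernel is smooth.
\end{proof}

\end{document}
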